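\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}[thm]{Example}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}

\title{Holomorphic Engel Structures via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\bf Abstract:}
Presas and Sol\'a Conde characterized Cartan prolongations and Lorentzian tubes among projective Engel manifolds by positivity conditions. Their proof rests on the Bogomolov--McQuillan theorem and on Demailly's integrability theorem. We give a direct proof that quotes neither. The relevant foliations carry a projective structure along their leaves, and a Wronskian then shows that all the leaves are rational curves.

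\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction.}\label{sec:intro}

Few kinds of distributions are defined by an open condition and still have no local invariants. Apart from line fields and contact or even contact structures, there is only one, which occurs in dimension four (cf.\ \cite{Mo}). It consists of the Engel structures: the rank two subbundles $D\subset T_X$ whose brackets generate first a rank three subbundle $\cE$ and then all of $T_X$. Such a structure singles out a line field $L\subset D$, characterized by $[L,\cE]\subset\cE$.

Two constructions going back to Cartan produce Engel structures, one from a contact threefold and one from a conformal threefold. The purpose of this note is to give a simpler proof of the following result.

\begin{thm}[Presas and Sol\'a Conde {\cite[Thm.~1.1]{PS}}]\label{main-thm}
Let $L\subset D\subset\cE$ be a holomorphic Engel structure on a complex projective manifold $X$. At least one of $L^{-1}$ and $(D/L)^{-1}$ fails to be pseudoeffective, and:
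\begin{itemize}
\item if $L^{-1}$ is not pseudoeffective, then $(X,D)$ is the Cartan prolongation of a contact threefold;
\item if $(D/L)^{-1}$ is not pseudoeffective and $D\cong L\oplus D/L$, then $(X,D)$ is a Lorentzian tube.
\end{itemize}
Exactly one projective Engel manifold is of both kinds, namely the universal family of lines on a smooth quadric $Q\subset\P^4$.
\end{thm}

The only earlier proof known to us is that of \cite{PS}. It takes the first assertion from Demailly's theorem \cite{De1}. It obtains one rational leaf of $L$, or of a complement of $L$ in $D$, from the theorem of Bogomolov and McQuillan \cite{BM,KST}, and reaches the other leaves by deformation and by limits in the Chow variety. The last assertion is derived from results on families of rational curves. We replace these steps as follows.
\begin{itemize}
\item The Engel structure gives a coordinate $t$ along the leaves, unique up to M\"obius transformations. A Wronskian, which the positivity hypothesis forces to vanish, says that the affine coordinates of $X\subset\P^N$ are rational functions of $t$. This parametrizes every leaf by $\P^1$ at once (Proposition \ref{prop:key}). It is the main simplification.
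\item The case of Demailly's theorem that we need is proved in a few lines. The computation is his, but we arrange it so that local convolution replaces the convergence theorems of Bedford and Taylor.
\item In the last assertion, the required ampleness comes from taking two commutators of partial connections.
\end{itemize}
Besides basic facts on line bundles and positive currents, we use only Reeb's local stability theorem, Kodaira's embedding theorem and the Kobayashi--Ochiai characterization of quadrics. Some intermediate propositions of \cite{PS} assume only that the bundles are not nef. This refinement is not part of Theorem \ref{main-thm}, and we do not reprove it.

The ingredients have their own history. Wronskians along a foliation are Pereira's extactic divisors \cite{Pe}. The closest use of them that we know is Etesse's criterion for the pseudoeffectivity of the canonical bundle of a foliation by curves \cite[Prop.~3.1.1]{Et}. Jets have also been used recently to construct rational curves when $K_X$ is not nef \cite{DGG}. The point here is to put powers of $t$ into the Wronskian, which turns it into the Hankel determinant of Kronecker's classical rationality criterion. The projective structure on the leaves of $L$ is well known in real Engel geometry \cite{BH,Mi}; see \cite{DG} for such structures on holomorphic foliations. The invariant in Proposition \ref{prop:tubes} is Monge's equation of conics, which in this setting is W\"unschmann's condition (cf.\ \cite{Nu}). Extending a partial connection by brackets is a standard device of contact geometry (cf.\ \cite{EG}).

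Section \ref{sec:engel} collects the definitions and the local facts, Section \ref{sec:ex} describes the examples, and Section \ref{sec:thm} proves the theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic properties}\label{sec:engel}

\subsection{Global properties.}

Manifolds are complex and connected, and bundles are holomorphic. We write $\P(V)$ for the space of lines in $V$ and $\cO(-1)$ for its tautological bundle. A {\it $\P^1$-bundle} is a proper holomorphic submersion with fibers $\P^1$. A line bundle of degree zero on its fibers is the pull-back of a unique line bundle on the base. A line bundle on a projective manifold is {\it pseudoeffective} if its numerical class is a limit of classes of effective $\mathbb Q$-divisors.

\begin{defn}
A rank three subbundle $\cE\subset T_X$ on a fourfold is an {\it even contact structure} if $\theta\wedge d\theta$ has no zeros, where $\theta$ is any local $1$-form defining $\cE$. Equivalently, the form $\bigwedge^2\cE\to T_X/\cE$ induced by the Lie bracket has no zeros. The kernel of this form is then a line subbundle $L\subset\cE$. An {\it Engel structure} is a rank two subbundle $D\subset T_X$ for which $\cE=D+[D,D]$ is an even contact structure.
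\end{defn}

\begin{lem}\label{lem:frame}
For an Engel structure we have $L\subset D$. If $\eta,\xi$ is a local frame of $D$ with $\eta\in L$, then
\begin{equation}\label{eq:frame}
\eta,\quad \xi,\quad [\xi,\eta],\quad [\xi,[\xi,\eta]]
\end{equation}
is a frame of $T_X$. Setting $M:=D/L$, we have
$$
\cE/D\cong L\otimes M,\qquad T_X/\cE\cong L\otimes M^2 .
$$
\end{lem}

\begin{proof}
The plane $D_x$ is isotropic for the bracket form on $\cE_x$. If it did not contain the kernel $L_x$, the form would vanish. The first three fields in (\ref{eq:frame}) are a frame of $\cE$. The fourth is nowhere in $\cE$, because the form is nondegenerate on $\cE/L$. So the maps $L\otimes M\to\cE/D$ and $M\otimes\cE/D\to T_X/\cE$ induced by the bracket are isomorphisms.
\end{proof}

The next lemma is needed only for the last assertion of the theorem.

\begin{lem}\label{lem:conn}
Assume that $X$ is projective and that $D=L\oplus F$. If a line bundle $B$ has holomorphic partial connections along $L$ and along $F$, then $B$ is numerically trivial.
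\end{lem}

\begin{proof}
Let $\eta$ and $\xi$ be local generators of $L$ and $F$. The first order operators
$$
\nabla_\eta,\quad\nabla_\xi,\quad[\nabla_\xi,\nabla_\eta],\quad[\nabla_\xi,[\nabla_\xi,\nabla_\eta]]
$$
on $B$ have the frame (\ref{eq:frame}) as their symbols. So each vector field $v$ is the symbol of a unique operator $\nabla_v$ in their $\cO_X$-span. By the Leibniz rule, this span does not change when $\eta$ and $\xi$ are multiplied by units. Hence $\nabla$ is a global holomorphic connection on $B$. Pull it back to a smooth compact curve mapping to $X$, and take a nonzero meromorphic section $\sigma$ there. The degree of $B$ on the curve is the sum of the residues of $\nabla\sigma/\sigma$, which is zero.
\end{proof}

\subsection{Local properties.}

A line subbundle $F\subset T_X$ defines a foliation by curves. A {\it flow box} for $F$ is a chart $U\cong S\times\Delta$ in which $F$ is spanned by $\partial_\tau$, where $\tau$ is the coordinate of the disc $\Delta$. We write $p:U\to S$ for the projection, and call its fibers {\it plaques}. Flow boxes will be shrunk when necessary.

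Suppose that $F$ is contained in an Engel structure $D$. The {\it developing map} of a flow box is
$$
\delta:U\to\P(T_S),\qquad \delta(x)=dp(D_x).
$$
If $\partial_\tau,v$ is a frame of $D$, then $\delta$ is represented by $\gamma:=dp(v):U\to\C^3$. Another choice of flow box and of $v$ locally replaces $\gamma$ by
\begin{equation}\label{eq:change}
g\cdot J\gamma,
\end{equation}
where $g$ is a unit and $J$ is the Jacobian matrix of the change of transverse coordinates. In particular $J$ is constant along plaques. Primes will denote derivatives in $\tau$.

\begin{lem}\label{lem:dev}
The map $\delta$ is an immersion on each plaque. Moreover:
\begin{enumerate}
\item[(a)] if $F=L$, then $\delta(U)\subset\P(G)$ for a contact distribution $G\subset T_S$ with $\cE=dp^{-1}(G)$;
\item[(b)] if $D=L\oplus F$, then $\det(\gamma,\gamma',\gamma'')$ has no zeros.
\end{enumerate}
\end{lem}

\begin{proof}
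We have $\gamma'=dp[\partial_\tau,v]$ and $\gamma''=dp[\partial_\tau,[\partial_\tau,v]]$. Thus $\gamma,\gamma'$ is a basis of the plane $dp(\cE)$ at each point, which gives the first claim. In case (a), $\gamma''$ lies in this plane, so the plane does not depend on $\tau$ and defines $G$. If $\theta$ defines $G$, then $p^*\theta$ defines $\cE$, so $\theta\wedge d\theta$ has no zeros. In case (b), apply $dp$ to (\ref{eq:frame}) with $\xi=\partial_\tau$.
\end{proof}

\begin{defn}
A {\it projective structure} along a line subbundle $F\subset T_X$ is a family of holomorphic functions $t$, called {\it projective coordinates}, with the following properties. Their domains cover $X$, each $dt|_F$ has no zeros, and any two of them are related, locally on each leaf, by a M\"obius transformation.
\end{defn}

\begin{lem}\label{lem:proj}
Let $F\subset D$ be a line subbundle. Suppose that $X$ is covered by flow boxes in which $\delta$ takes values in a holomorphic family $\cC\subset\P(T_S)$ of lines or of smooth conics, one over each point of $S$. Then $F$ has a projective structure.
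\end{lem}

\begin{proof}
Choose local trivializations $\cC\cong S\times\P^1$, and let $t$ be the second component of $\delta$, on the open set where it is finite. These open sets cover $X$, and $dt|_F$ has no zeros by Lemma \ref{lem:dev}. On a plaque, the developing maps of two flow boxes differ by the linear map $J$ of (\ref{eq:change}). The corresponding lines or conics are the Zariski closures of the images, so $J$ maps one isomorphically onto the other. Hence the two functions $t$ differ by an automorphism of $\P^1$.
\end{proof}

Finally, for a local generator $\xi$ of a line subbundle $F\subset T_X$ and holomorphic functions $f_1,\dots,f_r$, consider the Wronskian
$$
W_\xi(f_1,\dots,f_r)=\det(\xi^{i-1}f_k)_{1\le i,k\le r}.
$$
It is computed plaque by plaque, so the usual rules in one variable apply:
\begin{enumerate}
\item[(W1)] $W_{h\xi}(gf_1,\dots,gf_r)=g^r\,h^{r(r-1)/2}\,W_\xi(f_1,\dots,f_r)$;
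\item[(W2)] a linear substitution in the $f_k$ that is constant along plaques multiplies $W_\xi$ by its determinant;
\item[(W3)] $W_\xi$ vanishes identically on a plaque if and only if the restrictions of the $f_k$ to that plaque are linearly dependent over $\C$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:ex}

Let $S$ be a threefold and let $X\subset\P(T_S)$ be a holomorphic family of lines or of smooth conics, with projection $p:X\to S$. A point $x\in X$ is a line in $T_{S,p(x)}$, and $D_x:=dp^{-1}(x)$ defines the {\it tautological distribution} on $X$. It contains the relative tangent bundle $T_{X|S}$, and $D/T_{X|S}\cong\cO(-1)|_X$.

\begin{ex}[Cartan prolongations]\label{ex:cartan}
Let $G\subset T_Z$ be a contact distribution on a projective threefold, and let $\pi:X=\P(G)\to Z$. For a local frame $V_1,V_2$ of $G$, the tautological distribution is spanned by $\partial_t$ and $V_1+tV_2$. Their bracket is $V_2$. So $\cE=d\pi^{-1}(G)$, and $D$ is an Engel structure with $L=T_{X|Z}$ and $M\cong\cO(-1)|_X$. On a fiber $C_\pi$ of $\pi$ we have
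\begin{equation}\label{eq:degpi}
L\cdot C_\pi=2,\qquad M\cdot C_\pi=-1.
\end{equation}
\end{ex}

\begin{ex}[Lorentzian tubes]\label{ex:tube}
A {\it conformal structure} on a projective threefold $Y$ is a line subbundle of $S^2\Omega_Y$ spanned at each point by a nondegenerate quadratic form. Its null directions form a family of smooth conics $\rho:X\to Y$ in $\P(T_Y)$, its {\it Lorentzian tube}. For a suitable local frame of $T_Y$, the tautological distribution is spanned by $\partial_t$ and $V=V_1+tV_2+t^2V_3$. Together with
$$
[\partial_t,V]=V_2+2tV_3,\qquad [\partial_t,[\partial_t,V]]=2V_3,
$$
these fields form a frame of $T_X$. So $D$ is an Engel structure and $\partial_t$ is nowhere in $L$. Thus $D=L\oplus T_{X|Y}$, with $L\cong\cO(-1)|_X$ and $M\cong T_{X|Y}$. On a fiber $C_\rho$ of $\rho$ we have
\begin{equation}\label{eq:degrho}
L\cdot C_\rho=-2,\qquad M\cdot C_\rho=2.
\end{equation}
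\end{ex}

\begin{ex}[Lines on the quadric]\label{ex:flag}
The equation of a smooth quadric $Q\subset\P^4$ induces a conformal structure on $Q$, whose null directions are those of the lines contained in $Q$. Its tube is the universal family
$$
X_Q=\{(y,\ell):\ y\in\ell\subset Q,\ \ell\text{ a line}\}.
$$
On the curve obtained by fixing $\ell$, the bundle $L\cong\cO(-1)$ restricts to $T_\ell$, so $L^{-1}$ has degree $-2$. These curves are numerically equivalent and cover $X_Q$, so effective divisors have nonnegative degree on them. Hence $L^{-1}$ is not pseudoeffective.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rational curves on Engel manifolds}\label{sec:thm}

From now on $X$ is projective. Except in Proposition \ref{prop:key}, it carries an Engel structure $L\subset D\subset\cE$, and $M=D/L$. The four assertions of Theorem \ref{main-thm} are Corollary \ref{cor:alt} and Propositions \ref{prop:cartan}, \ref{prop:tubes} and \ref{prop:quadric}.

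\subsection{The conormal bundle of the even contact structure}

We use two standard facts. A pseudoeffective line bundle has a singular Hermitian metric such that $|\theta|^2=e^{-\varphi}$ for each local generator $\theta$, with $\varphi$ plurisubharmonic and locally integrable \cite{De2}. A positive $(2,2)$-current $\Theta$ on a compact K\"ahler fourfold $(X,\omega)$ is zero if $\int_X\Theta\wedge\omega^2=0$ \cite[III.1]{De3}.

\begin{prop}[a case of Demailly's theorem \cite{De1}]\label{prop:dem}
The line bundle $(T_X/\cE)^*\subset\Omega_X$ is not pseudoeffective.
\end{prop}

\begin{proof}
Suppose that it is, and take $\theta$ and $\varphi$ as above. The $(1,1)$-form $T=e^\varphi\, i\theta\wedge\bar\theta$ does not depend on the generator $\theta$, and its coefficients are locally bounded. So $\Theta=i\partial\bar\partial T$ is a global current. We claim that
\begin{equation}\label{eq:current}
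\Theta\geq0,\qquad \theta\wedge\bar\theta\wedge\Theta=e^\varphi\,\theta\wedge d\theta\wedge\overline{\theta\wedge d\theta}.
\end{equation}
Both statements are local. If $\varphi$ is smooth, put $\beta=d\theta+\partial\varphi\wedge\theta$. Then $\bar\partial T=-ie^\varphi\theta\wedge\bar\beta$, and therefore
$$
\Theta=e^\varphi\big(\beta\wedge\bar\beta+i\partial\bar\partial\varphi\wedge i\theta\wedge\bar\theta\big).
$$
As $\beta$ has type $(2,0)$, both terms are positive, and (\ref{eq:current}) follows. In general, convolution in a chart gives smooth plurisubharmonic functions $\varphi_\nu$ decreasing to $\varphi$. Then $e^{\varphi_\nu}\to e^\varphi$ in $L^1_{\rm loc}$. So the corresponding currents converge weakly to $\Theta$, and (\ref{eq:current}) passes to the limit.

For a K\"ahler form $\omega$ we have $\int_X\Theta\wedge\omega^2=\int_XT\wedge i\partial\bar\partial(\omega^2)=0$, so $\Theta=0$. This contradicts (\ref{eq:current}), since $e^\varphi>0$ almost everywhere and $\theta\wedge d\theta$ has no zeros.
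\end{proof}

\begin{cor}\label{cor:alt}
The bundles $L^{-1}$ and $M^{-1}$ are not both pseudoeffective.
\end{cor}

\begin{proof}
By Lemma \ref{lem:frame}, $(T_X/\cE)^*\cong L^{-1}\otimes M^{-2}$.
\end{proof}

\subsection{Case I: $L^{-1}$ is not pseudoeffective}

The following proposition serves for both cases.

\begin{prop}\label{prop:key}
Let $X$ be a projective manifold and let $F\subset T_X$ be a line subbundle with a projective structure. If $F^{-1}$ is not pseudoeffective, then $F=T_{X|Z}$ for a $\P^1$-bundle $\pi:X\to Z$ over a projective manifold.
\end{prop}

\begin{proof}
Embed $X$ in $\P^N$ and put $A=\cO_X(1)$. Let $s_0,s_1$ be any two of the homogeneous coordinates, viewed as functions by a local trivialization of $A$. For a projective coordinate $t$, let $\partial_t$ be the section of $F$ with $\partial_t t=1$. For $n\geq1$ set
$$
w_{n,t}=W_{\partial_t}(s_0,\,ts_0,\dots,t^{n-1}s_0,\ s_1,\,ts_1,\dots,t^{n-1}s_1).
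$$
Let $u$ be another projective coordinate. On a small plaque, $u=(at+b)/(ct+d)$ with $ad-bc=1$. Writing $j=ct+d$, we have
$$
\partial_u=j^2\partial_t,\qquad u^k=j^{1-n}\,(at+b)^k(ct+d)^{n-1-k}\quad(0\le k<n).
$$
The $n$ polynomials $(at+b)^k(ct+d)^{n-1-k}$ arise from $1,t,\dots,t^{n-1}$ by a symmetric power of a matrix in $SL_2(\C)$, which has determinant $1$. So (W1) and (W2) give
$$
w_{n,u}=j^{2n(1-n)}\,j^{2n(2n-1)}\,w_{n,t}=j^{2n^2}w_{n,t}.
$$
Since $du=j^{-2}dt$ along $F$, the expression $w_{n,t}\,(dt|_F)^{n^2}$ does not depend on $t$. By (W1), it defines a global section
$$
w_n\in H^0\big(X,A^{2n}\otimes F^{-n^2}\big).
$$
If $w_n\neq0$, then $\frac2nc_1(A)-c_1(F)$ is the class of an effective $\mathbb Q$-divisor. As $F^{-1}$ is not pseudoeffective, $w_n=0$ for large $n$.

Take any leaf $R$, and a small plaque in it on which $t$ is a coordinate and, after renumbering, $s_0$ has no zeros. By (W3), applied to each pair $s_0,s_k$, there are polynomials $P_k,Q_k$, not both zero, with $P_k(t)s_0=Q_k(t)s_k$ on the plaque. Necessarily $Q_k\neq0$, so each $s_k/s_0$ is a rational function of $t$. The parametrization of the plaque by $t$ therefore extends to a nonconstant morphism $f:\P^1\to\P^N$. By the identity principle, $f$ takes values in $X$ and is everywhere tangent to $F$. It is thus a nonconstant holomorphic map from $\P^1$ to the connected Riemann surface $R$. Such a map is onto, and so $R\cong\P^1$.

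All the leaves are now compact and simply connected. By Reeb's local stability theorem \cite[Ch.~IV]{CLN}, such a leaf has arbitrarily small saturated neighborhoods in which the foliation is differentiably the product of the leaf and a transversal. So the leaf space $Z$ is a compact complex manifold, with holomorphic transversals as charts, and $\pi:X\to Z$ is a $\P^1$-bundle. If $\omega$ is a K\"ahler form on $X$ with integral class, the fiber integral $\pi_*(\omega^2)$ is a K\"ahler form on $Z$ with integral class. Hence $Z$ is projective by Kodaira's embedding theorem.
\end{proof}

\begin{prop}\label{prop:cartan}
If $L^{-1}$ is not pseudoeffective, then $(X,D)$ is the Cartan prolongation of a projective contact threefold.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:dev}(a) and \ref{lem:proj}, $L$ has a projective structure. Proposition \ref{prop:key} gives a $\P^1$-bundle $\pi:X\to Z$ with $T_{X|Z}=L$. By Lemma \ref{lem:dev}, $\cE$ descends to a contact distribution $G\subset T_Z$, and
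$$
\delta:X\to\P(G),\qquad\delta(x)=d\pi(D_x),
$$
is a morphism over $Z$ that is unramified on each fiber. An unramified map $\P^1\to\P^1$ is an isomorphism, so $\delta$ is an isomorphism. It carries $D$ to the tautological distribution, because $D_x=d\pi^{-1}(\delta(x))$.
\end{proof}

\subsection{Case II: $(D/L)^{-1}$ is not pseudoeffective}

In this case the plaques develop onto conics rather than lines, as a second Wronskian shows.

\begin{prop}\label{prop:tubes}
If $M^{-1}$ is not pseudoeffective and $D\cong L\oplus M$, then $(X,D)$ is the Lorentzian tube of a conformal structure on a projective threefold.
\end{prop}

\begin{proof}
Counting dimensions in the exact sequence
$$
0\to{\rm Hom}(M,L)\to{\rm Hom}(M,D)\to{\rm Hom}(M,M)
$$
shows that the last map is onto. So $D=L\oplus F$ for a subbundle $F\cong M$.

In a flow box for $F$, write $\gamma=(\gamma_1,\gamma_2,\gamma_3)$. For a generator $\xi$ of $F$ put
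$$
\mu(\xi)=\frac{W_\xi(\gamma_1^2,\gamma_2^2,\gamma_3^2,\gamma_1\gamma_2,\gamma_1\gamma_3,\gamma_2\gamma_3)}{W_\xi(\gamma_1,\gamma_2,\gamma_3)^4}.
$$
The denominator has no zeros, by Lemma \ref{lem:dev}(b). Since $\det S^2J=(\det J)^4$, the change (\ref{eq:change}) multiplies both numerator and denominator by $g^{12}(\det J)^4$. Moreover $\mu(h\xi)=h^{15-12}\mu(\xi)$ by (W1). So $\mu$ is a global section of $F^{-3}$, and it is zero because $F^{-1}$ is not pseudoeffective.

By (W3), $\delta$ maps the plaque over $s\in S$ into a conic $\cC_s$. The image is not contained in a line, by Lemma \ref{lem:dev}(b), so $\cC_s$ is smooth and unique. It depends holomorphically on $s$. Indeed, near a given point of $S$ we can fix $\tau_1,\dots,\tau_5$ so that the points $\delta(s,\tau_k)$ are distinct, and $\cC_s$ is the only conic through them. Its equation thus spans the kernel of a holomorphic $5\times6$ matrix of rank $5$.

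Lemma \ref{lem:proj} and Proposition \ref{prop:key} now give a $\P^1$-bundle $\rho:X\to Y$ with $T_{X|Y}=F$. By the identity principle, $\delta(x)=d\rho(D_x)$ maps the whole fiber over $y$ into a smooth conic $\cC_y\subset\P(T_{Y,y})$, which depends holomorphically on $y$. The equations of these conics form a conformal structure on $Y$, with tube $\cC$. The map $\delta:X\to\cC$ is unramified on each fiber. As in Proposition \ref{prop:cartan}, it is therefore an isomorphism, and it carries $D$ to the tautological distribution.
\end{proof}

It remains to find the Engel manifolds of both kinds. We use the theorem of Kobayashi and Ochiai \cite{KO} in dimension three: if a smooth projective threefold $Y$ has $\omega_Y^{-1}\cong H^3$ with $H$ ample, then $Y$ is a quadric in $\P^4$ and $H$ is its hyperplane bundle.

\begin{prop}\label{prop:quadric}
A projective Engel manifold $(X,D)$ is both a Cartan prolongation and a Lorentzian tube if and only if it is isomorphic to $X_Q$.
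\end{prop}

\begin{proof}
The tube $X_Q$ is a Cartan prolongation by Example \ref{ex:flag} and Proposition \ref{prop:cartan}.

Conversely, let $\pi:X\to Z$ and $\rho:X\to Y$ be the two fibrations, so that $L=T_{X|Z}$ and $D=L\oplus T_{X|Y}$. By (\ref{eq:degpi}) and (\ref{eq:degrho}), $L\otimes M$ has degree $1$ on $C_\pi$ and degree $0$ on $C_\rho$. Hence $L\otimes M\cong\rho^*H$ for a line bundle $H$ on $Y$. By Lemma \ref{lem:frame}, $\rho^*T_Y=T_X/T_{X|Y}$ has a filtration with quotients $L$, $L\otimes M$ and $L\otimes M^2$. Taking determinants gives $\omega_Y^{-1}\cong H^3$.

Let $A$ be ample on $Y$ and put $d=\rho^*A\cdot C_\pi$. Then $d>0$, since $\rho$ does not contract $C_\pi$. The bundle $B=\rho^*(A\otimes H^{-d})$ has degree zero on $C_\pi$, so it is a pull-back under $\pi$ as well as under $\rho$. A pull-back has a partial connection along the fibers, for which the pulled-back sections are parallel. By Lemma \ref{lem:conn}, $B$ is numerically trivial. Thus $H^d$ is numerically equivalent to $A$, so $H$ is ample and $Y\cong Q$.

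Finally, $\rho^*H\cdot C_\pi=1$, so $\rho$ maps each fiber of $\pi$ onto a line of $Q$. Every null direction of $Y$ has the form $d\rho(D_x)=d\rho(L_x)$, and so is tangent to such a line. At each point of $Q$, the conic of null directions is therefore contained in the conic of directions of lines, and the two coincide. Hence $(X,D)\cong X_Q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
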